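# Covering Small Multicuts: Optimal Sparsification and Treewidth Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two tools for describing all small minimal multicuts of a graph at once. The first is a polynomial time procedure that, given a graph $G$, a set $T$ of terminal pairs and an integer $k$, returns an induced subgraph that has the same minimal multicuts of size at most $k$ and no $(k+2)$-connected set of more than $2^{k+1}$ vertices. This improves the bound $O(64^k k^2)$ of Lokshtanov, Panolan, Saurabh, Sharma and Zehavi, and $2^{k+1}$ is exactly optimal for every $k$. The second is a polynomial time treewidth reduction: all these multicuts lie in a set whose torso has treewidth $O(2^k)$, whatever the number of terminal pairs. This bound is tight up to a constant factor. As an application, we show that finding a multicut of size at most $k$ that induces a graph from a given decidable hereditary class is fixed-parameter tractable (FPT) in $k$. This answers a question of Lokshtanov et al.

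## 1 Introduction

This paper gives two tools for describing all small minimal multicuts of a graph. Let $G$ be a graph and $T$ a set of pairs of distinct vertices, called *terminal pairs*. A set $S\subseteq V(G)$, which may contain terminals, is a *multicut* if no component of $G-S$ contains both vertices of a pair. It is *minimal* if none of its proper subsets is a multicut. The Multicut problem asks for a multicut of size at most $k$. It is FPT [4, 16], and Chu et al. [6] recently solved it in time $k^{O(k)}n^{O(1)}$.

When the solution has to satisfy a further constraint, one needs a reduction that keeps *every* small minimal multicut. Call a vertex set *$\ell$-connected* if any two of its vertices are joined by $\ell$ internally disjoint paths in the graph. Lokshtanov et al. [14, Theorem 1] showed that all minimal multicuts of size at most $k$ can be kept in an induced subgraph whose $(k+2)$-connected sets have size $O(64^kk^2)$. We know of no later improvement. Our first tool gives the exact bound.

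**Theorem 1.** *There is a deterministic polynomial time algorithm that, given $G$, $T$ and $k\ge1$, returns an induced subgraph $G^\star$ of $G$ and a set $T^\star\subseteq T$ such that*

- *$(G,T)$ and $(G^\star,T^\star)$ have the same minimal multicuts of size at most $k$, and*
- *every $(k+2)$-connected set of $G^\star$ has at most $2^{k+1}$ vertices.*

*For no $k\ge 1$ can the bound $2^{k+1}$ be lowered, even if $|T|=1$ and the running time is unrestricted.*

Graphs without large highly connected sets can still have large treewidth, as grids show. The treewidth reduction of Marx, O'Sullivan and Razgon [15] gives stronger structure when there are few terminals. For $C\subseteq V(G)$, let $\mathrm{torso}(G,C)$ be obtained from $G[C]$ by turning the neighborhood of each component of $G-C$ into a clique. Marx et al. cover all minimal separators of size at most $k$ between terminals by a set whose torso has treewidth $|T|^{O(1)}2^{O(k^2)}$. The recent version for edge cuts by Galby et al. [9] has a bound of the same form. The dependence on $|T|$ was the reason for developing a different reduction in [14]. Our second tool removes this dependence.

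**Theorem 2.** *There is a deterministic polynomial time algorithm that, given $G$, $T$ and $k\ge1$, returns a set $C$ containing every minimal multicut of size at most $k$, and a tree decomposition of $\mathrm{torso}(G,C)$ of width less than $2^{k+5}$. For every $k$, there is an instance with $|T|=1$ on which width at least $2^k-1$ is necessary.*

Even for a single pair, this lowers the width from $2^{O(k^2)}$ to the optimal $\Theta(2^k)$. Our running time is a polynomial of large degree, whereas that of [15] is linear for fixed $k$ and $|T|$.

For a graph class $\mathcal G$, the $\mathcal G$-Multicut problem asks for a multicut $S$ with $|S|\le k$ and $G[S]\in\mathcal G$. For decidable hereditary classes it is FPT in $k+|T|$ [15]. For edgeless graphs, where it is called Stable Multicut, it is FPT in $k$ alone [14]. The first open question of [14] asks whether this extends to all hereditary classes, and in particular to forests. We answer it affirmatively.

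**Theorem 3.** *Given $G$, $T$ and a graph $H$ on at most $k$ vertices, one can decide in time $f(k)n^{O(1)}$, for a computable $f$, whether some minimal multicut induces a copy of $H$. Consequently, $\mathcal G$-Multicut is FPT in $k$ for every decidable hereditary class $\mathcal G$.*

### 1.1 Proof sketch for Theorem 1

We keep the outer strategy of [14], which repeatedly deletes from a large highly connected set $W$ a vertex that lies in no small minimal multicut. The difference is in how this vertex is found. We construct a single separation of order at most $2^k$ with all minimal multicuts of size at most $k$ on one side and $W$ on the other.

**A Network with Two Layers.** After a small multicut is removed, at most one vertex of each pair can reach $W$. As observed in [14], this makes it a pair cut in the sense of Kratsch and Wahlström [13]. We join two copies of $G$ through the terminal pairs, so that a multicut of size $k$ becomes an ordinary cut of capacity $2k$. Such skew-symmetric networks are familiar from work on Almost 2-SAT [19].

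**Doubling the Flow.** Let $\lambda$ be the minimum capacity of a cut. Whatever is reachable from the sources inside a cut of capacity $\lambda+e$ lies inside one fixed cut of capacity at most $2^e\lambda$. This is the farthest minimum cut technique that Baswana, Choudhary and Roditty [1] introduced for fault-tolerant reachability; see also [11]. We use a variant that raises capacities. Applied directly, with $e=2k-\lambda$, it gives a bound of order $4^k$.

**Halving the Excess.** The cut coming from a multicut is the same in both layers. An uncrossing argument, modelled on persistence for vertex cover [17], then shows that $e=k-\lceil\lambda/2\rceil$ rounds suffice. The resulting bound $\lambda2^{k-\lceil\lambda/2\rceil}$ never exceeds $2^k$.

**Guide to the paper.** Section 2 fixes notation. Section 3 proves Theorem 1 and both lower bounds. Section 4 gives the algorithm of Theorem 2, and Section 5 derives Theorem 3 from it.

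## 2 Preliminaries

**Graphs.** We write $V=V(G)$ and $n=|V|$, and assume $k\ge1$. Components are identified with their vertex sets, and $N(R)$ is the set of neighbors of $R$ outside $R$. A vertex is *$k$-relevant* if it lies in a minimal multicut of size at most $k$. A set $W$ is *$\ell$-inseparable* if, whenever $|S|\le\ell$, it meets at most one component of $G-S$. Every $(\ell+1)$-connected set is $\ell$-inseparable, and so is every clique.

**Separations.** A *separation* is a pair $\sigma=(A_\sigma,B_\sigma)$ with $A_\sigma\cup B_\sigma=V$ and no edge between $A_\sigma\setminus B_\sigma$ and $B_\sigma\setminus A_\sigma$. Its *order* is $|\sigma|=|A_\sigma\cap B_\sigma|$. We write $\sigma\le\tau$ if $A_\sigma\subseteq A_\tau$ and $B_\sigma\supseteq B_\tau$. The pairs
$$\sigma\vee\tau=(A_\sigma\cup A_\tau,\,B_\sigma\cap B_\tau),\qquad \sigma\wedge\tau=(A_\sigma\cap A_\tau,\,B_\sigma\cup B_\tau)$$
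are again separations. Since $|\sigma|=|A_\sigma|+|B_\sigma|-n$, we have
$$|\sigma\vee\tau|+|\sigma\wedge\tau|=|\sigma|+|\tau|.\tag{1}$$

**Networks.** Consider a digraph whose arc capacities are positive integers or $\infty$. For a node set $Z$, let $\delta(Z)$ be the set of arcs leaving $Z$ and $c(Z)$ their total capacity. We call $Z$ a *cut* if $c(Z)$ is finite. The function $c$ is submodular, so cuts are closed under union and intersection. Suppose some cut contains one prescribed node set and avoids another. Then one of the minimum capacity cuts of this kind contains all the other minimum ones. It is the *farthest minimum cut*, and one maximum flow computation finds it.

The network $\mathcal N(G)$ has nodes $v_{\rm in},v_{\rm out}$ for each $v\in V$, joined by an arc $v_{\rm in}v_{\rm out}$ of capacity $1$ and a reverse arc of infinite capacity. Each edge $uv$ gives arcs $u_{\rm out}v_{\rm in}$ and $v_{\rm out}u_{\rm in}$ of infinite capacity. The cuts of $\mathcal N(G)$ are exactly the sets $\{v_{\rm in}:v\in A\}\cup\{v_{\rm out}:v\notin B\}$ where $(A,B)$ is a separation. The capacity of such a cut is $|A\cap B|$.

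## 3 Tool I: Optimal Multicut Covering Sparsification

In this section we first cover the small minimal multicuts by one separation. We then use this separation to delete vertices, and finally show that the resulting bound is best possible.

### 3.1 Covering Multicuts by One Separation

The goal of this subsection is the following lemma.

**Lemma 3.1 (Multicut Covering Lemma).** *Given $G$, $T$, $k$ and a $k$-inseparable set $W$, one can compute in polynomial time a separation $(A,B)$ of order at most $2^k$ such that $W\subseteq B$ and $A$ contains every $k$-relevant vertex. In particular, at most $2^k$ vertices of $W$ are $k$-relevant.*

Take two copies of $\mathcal N(G)$, distinguished by superscripts $-$ and $+$. For both orderings $(s,t)$ of each terminal pair, add an arc $t^-_{\rm out}s^+_{\rm in}$ of infinite capacity. For separations $\alpha,\beta$, put
$$\langle\alpha,\beta\rangle=\{v^-_{\rm in}:v\in B_\alpha\}\cup\{v^-_{\rm out}:v\notin A_\alpha\}\cup\{v^+_{\rm in}:v\in A_\beta\}\cup\{v^+_{\rm out}:v\notin B_\beta\}.$$
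The cuts of this network are exactly the sets $\langle\alpha,\beta\rangle$ such that
$$t\in A_\alpha\ \text{ or }\ s\in A_\beta\qquad\text{for both orderings $(s,t)$ of every pair.}\tag{2}$$
Such a cut has capacity $|\alpha|+|\beta|$, and $\langle\alpha,\beta\rangle\cup\langle\alpha',\beta'\rangle=\langle\alpha\wedge\alpha',\beta\vee\beta'\rangle$. By (2), $\langle\sigma,\sigma\rangle$ is a cut if and only if $A_\sigma$ meets every pair.

For $F\subseteq V$, an *$F$-cut* is a cut that contains $v^-_{\rm in}$ and avoids $v^+_{\rm out}$ for all $v\in F$. Equivalently, $F\subseteq B_\alpha\cap B_\beta$. Taking $\alpha=\beta=(V,V)$ shows that $F$-cuts exist. The definitions give the following.

**Observation 3.1.** *Let $S$ be a multicut, let $K$ be empty or a component of $G-S$, and let $\sigma=(V\setminus K,K\cup S)$. Then $|\sigma|=|S|$, and $\langle\sigma,\sigma\rangle$ is an $F$-cut for every $F\subseteq K\cup S$.*

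The next lemma is the step that halves the excess.

**Lemma 3.2.** *Let $Z=\langle\alpha,\beta\rangle$ be the farthest minimum $F$-cut, and let $\lambda=c(Z)$. Then $\alpha\le\beta$. Moreover, every cut of the form $X=\langle\sigma,\sigma\rangle$ satisfies*
$$c(X\cup Z)-c(Z)\le|\sigma|-\lceil\lambda/2\rceil.$$

*Proof.* Condition (2) is symmetric in $\alpha$ and $\beta$, so $\langle\beta,\alpha\rangle$ is also a minimum $F$-cut. It is therefore contained in $Z$, which means that $\alpha\le\beta$.

Let $\mu=(\sigma\wedge\beta)\vee\alpha$. We have $\mu\le\beta$, and so $F\subseteq B_\mu$. Furthermore, $A_\mu$ meets every pair. Indeed, a pair that avoids $A_\alpha$ is contained in $A_\beta$ by (2), and one of its vertices lies in $A_\sigma$. Hence $\langle\mu,\mu\rangle$ is an $F$-cut, and $|\mu|\ge\lceil\lambda/2\rceil$.

Since $\sigma\wedge\beta\wedge\alpha=\sigma\wedge\alpha$, two applications of (1) give
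$$|\sigma\vee\beta|+|\sigma\wedge\beta|=|\sigma|+|\beta|,\qquad |\mu|+|\sigma\wedge\alpha|=|\sigma\wedge\beta|+|\alpha|.$$
Adding them yields $c(X\cup Z)=|\sigma\wedge\alpha|+|\sigma\vee\beta|=\lambda+|\sigma|-|\mu|$. ∎

We now define the doubling process. For use in Section 4, the set $F$ is allowed to change between rounds.

**Definition 3.1 (Doubling sequence).** Let $Z_0,\dots,Z_e$ be cuts and put $Z_{-1}=\emptyset$. Let $c_0=c$, and obtain $c_{i+1}$ from $c_i$ by adding $1$ to the capacity of each arc of $\delta(Z_i)$. The cuts form a *doubling sequence* for $F_0,\dots,F_e\subseteq V$ if

1. $\lambda=c(Z_0)$ is at most $2k$, and $e=k-\lceil\lambda/2\rceil$;
2. $Z_i$ is the farthest minimum cut, with respect to $c_i$, among the $F_i$-cuts containing $Z_{i-1}$;
3. $Z_{i-1}$ is an $F_i$-cut for every $i\ge1$.

Every arc has capacity at least $1$, so $c_i(Z_i)\le c_i(Z_{i-1})\le2c_{i-1}(Z_{i-1})$ for $i\ge 1$. Since $2j\le2^j$ for all integers $j\ge0$, it follows that
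$$c(Z_i)\le c_i(Z_i)\le 2^i\lambda\le\lambda\, 2^{k-\lceil\lambda/2\rceil}\le2^k.\tag{3}$$

**Lemma 3.3.** *Let $Z_0,\dots,Z_e$ be a doubling sequence for $F_0,\dots,F_e$, and write $Z_i=\langle\alpha_i,\beta_i\rangle$. Let $S$ be a minimal multicut of size at most $k$. Let $K$ be empty, or a component of $G-S$ that meets $F_0$. If $F_i\subseteq K\cup S$ for all $i$, then $S\subseteq A_{\beta_e}$.*

*Proof.* Let $X=\langle\sigma,\sigma\rangle$ be the cut of Observation 3.1. It is an $F_i$-cut for every $i$. Fix $v\in S$.

**Claim 3.1.** *There is a directed path from $Z_0$ to $v^+_{\rm in}$ all of whose nodes lie in $X$.*

By minimality, some pair $\{s,t\}$ is joined by a path $P$ that meets $S$ exactly in $v$. Suppose that an end of $P$, say $s$, is outside $K$. Then all vertices that precede $v$ on the way from $s$ lie outside $K\cup S$. This part of $P$ therefore gives a directed path inside $X$ from $s^+_{\rm in}$ to $v^+_{\rm in}$.

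If both ends are outside $K$, we are done: by (2) and $\alpha_0\le\beta_0$, one of $s^+_{\rm in},t^+_{\rm in}$ belongs to $Z_0$. Otherwise, since $S$ is a multicut, we may assume $t\in K$ and $s\notin K$. Choose $u\in F_0\cap K$, so that $u^-_{\rm in}\in Z_0$. A path from $u$ to $t$ in $K$ gives a directed path inside $X$ from $u^-_{\rm in}$ to $t^-_{\rm out}$. We continue along the arc $t^-_{\rm out}s^+_{\rm in}$ and then to $v^+_{\rm in}$. This proves the claim.

Define the *excess* $\varepsilon_i=c_i(X\cup Z_i)-c_i(Z_i)$.

**Claim 3.2.** *If some arc of $\delta(Z_i)$ has its head in $X$, then $\varepsilon_i\ge1$. If in addition $i<e$, then $\varepsilon_{i+1}\le\varepsilon_i-1$.*

The set $X'=X\cup Z_i$ is an $F_i$-cut that properly contains $Z_i$. As $Z_i$ is a farthest minimum cut, $\varepsilon_i\ge1$.

Now let $i<e$ and $Y=X'\cap Z_{i+1}$. Since $Z_i\subseteq Y\subseteq X'$, the cut $Y$ is an $F_i$-cut. For $U\supseteq Z_i$, let $d(U)$ count the arcs of $\delta(Z_i)$ with head outside $U$, so that $c_{i+1}(U)=c_i(U)+d(U)$. Submodularity of $c_{i+1}$, applied to $X'$ and $Z_{i+1}$, gives
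$$\varepsilon_{i+1}\le c_{i+1}(X')-c_{i+1}(Y)=\varepsilon_i-\big[c_i(Y)-c_i(Z_i)\big]-\big[d(Y)-d(X')\big].$$
Both brackets are nonnegative integers. If $Y\ne Z_i$, the first is positive because $Z_i$ is farthest. If $Y=Z_i$, the second is positive by the hypothesis of the claim. This proves the claim.

Suppose that $v^+_{\rm in}\notin Z_e$. Then the path of Claim 3.1 leaves every $Z_i$, so Claim 3.2 applies for all $i\le e$. It gives $1\le\varepsilon_e\le\varepsilon_0-e$. But $\varepsilon_0\le e$ by Lemma 3.2, a contradiction. Hence $v\in A_{\beta_e}$. ∎

*Proof of Lemma 3.1.* For a multicut $S$ of size at most $k$, let $K$ be the component of $G-S$ that meets $W$, or $\emptyset$ if there is none. Then $W\subseteq K\cup S$.

If every $W$-cut has capacity more than $2k$, then by Observation 3.1 no such $S$ exists, and we return $(\emptyset,V)$. Otherwise, at most $k+1$ maximum flow computations give the doubling sequence with $F_i=W$ for all $i$. We return $\beta_e$, which has the required properties by (3) and Lemma 3.3. ∎

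### 3.2 Removing Highly Connected Sets

To lose nothing in the bound, we have to find large inseparable sets exactly. We use the splitting procedure by which Carmesin et al. [5] compute $k$-blocks.

**Lemma 3.4.** *Given $G$ and integers $q\ge\ell$, one can in polynomial time find an $\ell$-inseparable set of more than $q$ vertices, or conclude that none exists.*

*Proof.* Maintain a list of sets, starting with $V$, and discard any set of size at most $q$. By flow computations between nonadjacent vertices, test whether a listed set $U$ is $\ell$-inseparable. If so, return it. Otherwise we obtain a separation $(A,B)$ of order at most $\ell$ such that $U$ meets both $A\setminus B$ and $B\setminus A$. Replace $U$ by $U\cap A$ and $U\cap B$. Every $\ell$-inseparable subset of $U$ lies in one of these two sets, so an empty list certifies that there is no solution.

Both new sets are smaller than $U$, and $(|U\cap A|-\ell)+(|U\cap B|-\ell)\le|U|-\ell$. Thus the sum of $(|U|-\ell)^2$ over the list decreases with each step, and there are at most $n^2$ steps. ∎

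*Proof of the upper bound in Theorem 1.* Use Lemma 3.4 to look for a $(k+1)$-inseparable set $W$ with more than $2^{k+1}$ vertices. If there is none, return the current instance. Otherwise apply Lemma 3.1 with parameter $k+1$. Since $A\cap W\subseteq A\cap B$, there is a vertex $v\in W\setminus A$, and it is not $(k+1)$-relevant. Delete $v$ and the pairs containing it, and repeat.

As in [14], this deletion is safe. Let $S\subseteq V\setminus\{v\}$ have size at most $k$. If $S$ is a multicut before the deletion, it is one afterwards. If it is one afterwards, then $S\cup\{v\}$ was a multicut before. A minimal multicut inside $S\cup\{v\}$ avoids $v$, so $S$ itself was a multicut. Finally, no minimal multicut of size at most $k$ contains $v$. Hence the family of these multicuts is unchanged. ∎

### 3.3 Barriers

For $j\ge0$, let $G_j$ consist of two complete binary trees of depth $j$, with roots $s$ and $t$, together with all edges between their $2^{j+1}$ leaves. Let $T=\{\{s,t\}\}$. For a leaf $v$, let $S_v$ consist of the siblings of the $j$ non-root vertices on the path from its root to $v$.

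The set $S_v\cup\{v\}$ is a multicut, since it cuts off that path. If any one of its vertices is restored, the root reaches a leaf through this vertex, and hence reaches the other root. So $S_v\cup\{v\}$ is a minimal multicut of size $j+1$.

**Theorem 1 is optimal.** Take $G=G_k$, and suppose that $(G^\star,T^\star)$ has the first property of the theorem. If $G^\star$ omits a leaf $v$, then $S_v\cap V(G^\star)$ is a multicut of $(G^\star,T^\star)$ of size at most $k$. It contains a minimal one, which is not a multicut of $(G,T)$, a contradiction. So $G^\star$ contains the clique on all $2^{k+1}$ leaves. This clique is $(k+2)$-connected, because $2^{k+1}-1\ge k+2$.

**Theorem 2 is optimal up to a constant factor.** In $G_{k-1}$ all $2^k$ leaves are $k$-relevant. They form a clique in $\mathrm{torso}(G,C)$, whose treewidth is therefore at least $2^k-1$.

## 4 Tool II: Treewidth Reduction for Multicuts

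In this section we extend Lemma 3.1 to sets that need not be inseparable. We then insert the result into the recursion of Robertson and Seymour [20] for building tree decompositions. A separation $(A,B)$ *splits* $W$ if $|A\cap B|<\min\{|A\cap W|,|B\cap W|\}$.

**Lemma 4.1.** *Given $G$, $T$, $k$ and a set $W$ of $2^{k+4}$ vertices, one can compute in time $2^{O(k)}n^{O(1)}$ a separation $(A,B)$ with $|A\cap B|<|B\cap W|$ such that $(A,B)$ splits $W$ or $A$ contains every $k$-relevant vertex.*

The proof uses the following substitute for inseparability.

**Lemma 4.2.** *Given $G$, $k$ and a set $W$ of $2^{k+4}$ vertices, one can compute in time $2^{O(k)}n^{O(1)}$ either a separation that splits $W$, or a family $\mathcal F$ of subsets of $W$, each of size $|W|/2$, with the following property. For every set $S$ of at most $k$ vertices there are $F\in\mathcal F$ and a component $K$ of $G-S$ with $F\subseteq K\cup S$.*

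*Proof.* Let $r$ be the power of two with $4k\le r<8k$. Note that $3r+k<|W|$. For each power of two $b$ with $2r\le b\le|W|$, partition $W$ into $b$ equal blocks, and partition the blocks into groups of $2r$. Let $\mathcal F_b$ consist of all unions of $r$ blocks from one group. These families have $2^{O(k)}$ members in total. Put $\mathcal F=\mathcal F_{2r}$.

Consider $Q\subseteq W$ with $|Q|\le|W|/2$, and take the least of these values $b$ with $b\ge2|Q|$. At least half of the blocks avoid $Q$, so some $F\in\mathcal F_b$ avoids $Q$. There are two cases.

- (a) If $|Q|\le r$, then $b=2r$, and so $F\in\mathcal F$.
- (b) If $|Q|>r$, then $b<4|Q|$, and so $|F||Q|/|W|=r|Q|/b>k$.

For each $F$ in each $\mathcal F_b$, minimize
$$|A\cap B|-\frac{|F|}{|W|}\,|A\cap W|$$
over the separations with $F\subseteq B$. This is a minimum cut problem in $\mathcal N(G)$: add a source with an arc of capacity $|F|/|W|$ to $u_{\rm in}$ for every $u\in W$, and make $u_{\rm out}$ a sink for every $u\in F$. If some value is negative, the corresponding separation has order less than both $|F|$ and $|A\cap W|$. It then splits $W$, and we return it.

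Otherwise we return $\mathcal F$. In this case every separation $(A,B)$ of order at most $k$ satisfies
$$\min\{|W\setminus A|,|W\setminus B|\}\le r.\tag{4}$$
Indeed, by symmetry we may assume that $Q=W\setminus B$ has at most $|W|/2$ vertices. If $|Q|>r$, then (b) provides a set $F\subseteq B$ with a negative value.

Now let $|S|\le k$. Suppose that every component of $G-S$ has at most $r$ vertices of $W$. Then some union of components has between $r+1$ and $2r$ of them, and the other components have at least $|W|-k-2r>r$. This contradicts (4). So some component $K$ has more than $r$ vertices of $W$. Applying (4) to $(V\setminus K,K\cup S)$ gives $|W\setminus(K\cup S)|\le r$, and (a) provides the required $F$. ∎

*Proof of Lemma 4.1.* We may assume that Lemma 4.2 returns a family $\mathcal F$. Compute the farthest minimum $F$-cut for each $F\in\mathcal F$. If all of them have capacity more than $2k$, then by Observation 3.1 there is no multicut of size at most $k$, and we return $(\emptyset,V)$. Otherwise we choose one of capacity at most $2k$ as the *current cut*.

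We build $Z_0,Z_1,\dots$ by local search, with $Z_{-1}$ and $c_i$ as in Definition 3.1. Round $i$ repeats the following step for as long as some $F\in\mathcal F$ changes the current cut $\langle\alpha,\beta\rangle$:

> Replace the current cut by the farthest minimum cut, with respect to $c_i$, among the $(F\setminus A_\beta)$-cuts containing $Z_{i-1}$.

The current cut at the end of round $i$ is $Z_i$, and the next round starts from it. The last round is $e=k-\lceil c(Z_0)/2\rceil$. If at any time, including the start, the current cut has $|A_\beta\cap W|>2^k$, we stop early and return $\beta$.

*Running time.* Every current cut has $\alpha\le\beta$. In round $0$ this follows from Lemma 3.2, and later it holds because the cut contains $Z_0$. Hence $F\setminus A_\beta\subseteq B_\beta\subseteq B_\alpha$, and the current cut is itself a candidate in each step. A change therefore either lowers its $c_i$-capacity, or preserves the capacity and enlarges the cut. The capacity is at most $2k\le 2^k$ in round $0$. It at most doubles between rounds, so it is at most $2^ic(Z_0)\le2^k$ in round $i\ge1$. Thus each round makes $O(2^kn)$ changes.

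*Correctness.* Each current cut is an $F'$-cut for some $F'\subseteq W$ of size at least $|W|/2-2^k=7\cdot2^k$. Consequently $|\beta|\le2^k<|B_\beta\cap W|$. If we stop early, then $\beta$ splits $W$.

Otherwise, write $Z_i=\langle\alpha_i,\beta_i\rangle$ and return $\beta_e$. Let $S$ be a minimal multicut of size at most $k$, and take $F$ and $K$ from Lemma 4.2. Put $F_i=F\setminus A_{\beta_i}$. We check that $Z_0,\dots,Z_e$ is a doubling sequence for these sets. Condition 1 holds by construction, and condition 2 holds because round $i$ ended. Condition 3 holds because
$$F_i\subseteq B_{\beta_i}\subseteq B_{\beta_{i-1}}\subseteq B_{\alpha_{i-1}}.$$
Each $F_i$ lies in $K\cup S$, and $F_0$ meets $K$ since $|F_0|>k$. Lemma 3.3 now gives $S\subseteq A_{\beta_e}$. ∎

*Proof of the upper bound in Theorem 2.* We describe a recursive procedure whose argument is a connected set $R$ with $|N(R)|<2^{k+4}$. It is first called on each component of $G$, and the resulting trees are joined arbitrarily.

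If $|R\cup N(R)|\le2^{k+4}$, create the bag $R\cup N(R)$ and return. Otherwise choose $W$ of size $2^{k+4}$ with $N(R)\subseteq W\subseteq R\cup N(R)$. Apply Lemma 4.1 to $W$ in the whole graph $G$, and create the bag $\Omega=W\cup(A\cap B\cap R)$. It has fewer than $2^{k+5}$ vertices. Each component $R'$ of $G[R\setminus\Omega]$ has $N(R')\subseteq\Omega$ and falls under one of three cases.

- If $R'\subseteq A\setminus B$, then $N(R')\subseteq(W\setminus B)\cup(A\cap B)$. This set has fewer than $|W|$ vertices, and we recurse on $R'$.
- If $R'\subseteq B\setminus A$ and $(A,B)$ splits $W$, the symmetric bound holds, and we recurse on $R'$.
- Otherwise $R'$ contains no $k$-relevant vertex, and we discard it.

The root bags of the recursive calls become children of $\Omega$. Let $C$ be the union of all bags. It contains every $k$-relevant vertex.

After a vertex first enters a bag, it occurs in exactly those later calls whose argument it is adjacent to. Hence the bags form a tree decomposition of $G[C]$. The components of $G-C$ are the discarded sets, and the neighborhood of each lies in a bag. So we have a tree decomposition of $\mathrm{torso}(G,C)$.

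Every call adds a new vertex to $C$, so there are at most $n$ calls. Lemma 4.1 is used only when $2^{k+4}\le n$, and its running time is then polynomial in $n$. ∎

## 5 Applications: Multicuts with a Prescribed Induced Subgraph

Theorem 2 bounds the treewidth of the graph, but it puts no restriction on the relation formed by the terminal pairs. We show that this relation becomes simple once redundant pairs are removed, and then apply model checking for bounded twin-width. The idea of reaching bounded twin-width in a cut problem by an irrelevance argument is due to Hatzel et al. [10].

Compute the set $C$ of Theorem 2. If a component of $G-C$ contains a terminal pair, there is no multicut of size at most $k$. Otherwise contract each component of $G-C$ to one vertex, and let $(G',T')$ be the resulting instance. We have $G'[C]=G[C]$, and a subset of $C$ is a multicut of $(G,T)$ if and only if it is one of $(G',T')$.

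The neighborhood of each contracted vertex lies in a bag. Adding one bag per such vertex gives a tree decomposition of $G'$ of width at most $w=2^{k+5}$. By standard modifications, we may assume that its tree $\mathcal T$ is rooted and binary, and that each node is the topmost occurrence of at most one vertex. We identify each vertex with its topmost node, and order the nodes in preorder.

### 5.1 Irredundant Terminal Pairs

**Definition 5.1.** Let $P$ be a set of pairs in $G'$. A pair $p\in P$ is *redundant* if every multicut of $P\setminus\{p\}$ of size at most $k$ is a multicut of $P$. The set $P$ is *irredundant* if it has no redundant pair.

**Definition 5.2.** A binary relation on a linearly ordered set has an *$m$-grid* if the set has two partitions into intervals, $I_1<\dots<I_m$ and $J_1<\dots<J_m$, such that the relation meets every $I_a\times J_b$.

We regard a set of pairs as a symmetric relation on the nodes of $\mathcal T$.

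**Lemma 5.1.** *There is a computable function $g$ such that no irredundant set of pairs has a $g(k)$-grid.*

The proof needs a version of Marx's anti-isolation lemma (see [18]), which follows from Lemma 3.1.

**Lemma 5.2.** *Let $x,s_1,\dots,s_h$ be vertices of a graph, and let $S_1,\dots,S_h$ be vertex sets of size at most $k$. Suppose that $x$ reaches $s_j$ after the deletion of $S_i$ if and only if $j=i$. Then $h\le2^{k+1}$.*

*Proof.* Add a clique on new vertices $y_0,\dots,y_h$ and the edges $s_iy_i$ for $i\ge1$. For the single pair $\{x,y_0\}$, the set $S_i\cup\{y_i\}$ is a multicut and $S_i$ is not. So $y_1,\dots,y_h$ are $(k+1)$-relevant. Apply Lemma 3.1 to the clique. ∎

*Proof of Lemma 5.1.* Let $P$ be irredundant and have an $m$-grid. Each $p\in P$ has a set $S_p$ of size at most $k$ that is a multicut of $P\setminus\{p\}$ but leaves $p$ inside a component $R_p$ of $G'-S_p$. Adding a vertex of one pair $p$ to $S_p$ gives a multicut $X$ of $P$ with $|X|\le k+1$. Every $R_p$ meets $X$.

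*Step 1: a partition into $O_k(m)$ parts.* We use the ancestor closure argument familiar from protrusion decompositions [8]. Mark the root of $\mathcal T$, the nodes in $X$, and the first node of each of the $2m$ intervals. Close the marked set under least common ancestors. The resulting set $M$ has size at most $2(2m+k+2)$.

Call the components of $\mathcal T-M$ *zones*. There are at most $2|M|$ zones. Each is adjacent to at most two marked nodes, and is a full rooted subtree with at most one full rooted subtree removed. It is therefore a union of at most two preorder intervals without marked nodes. In particular, it meets at most two of the $I_a$ and at most two of the $J_b$.

Let $Y\supseteq X$ be the union of the bags at marked nodes. Each component of $G'-Y$ occurs in the bags of only one zone, and its neighborhood lies in the at most two adjacent marked bags. Partition $V(G')$ into *parts* as follows. Every vertex of $Y$ is a part by itself. Components of $G'-Y$ with the same zone and the same neighborhood together form one part. There are at most $(w+1+2\cdot4^{w+1})|M|=O_k(m)$ parts. They have the following property.

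> $(*)$ If a part $U$ meets $R_p$ and avoids $S_p$, then $U\subseteq R_p$.

This is clear for a vertex of $Y$. In the other case, the connected set $R_p$ meets both $Y$ and a component of $G'[U]$, so it contains a neighbor of that component. This vertex is adjacent to every component of $G'[U]$, and $(*)$ follows.

*Step 2: a large biclique.* Choose an ordered pair from each of the $m^2$ cells of the grid. Some $x\in X$ lies in $R_p$ for at least $m^2/(k+1)$ of these choices. Form a bipartite graph on two copies of the set of parts, in which each such choice $(s,t)$ joins the part of $s$ to the part of $t$. An edge arises from at most four cells. So this graph has $O_k(m)$ vertices and at least $m^2/(4k+4)$ edges.

Put $h=2(2k+1)(2^{k+1}+1)$. By the Kővári–Sós–Turán theorem [12], an $N$-vertex graph without $K_{2h,2h}$ has $O_h(N^{2-1/(2h)})$ edges. Hence our graph contains $K_{2h,2h}$ once $m$ reaches a computable bound $g(k)$. We can then select $2h$ distinct parts $U_1,\dots,U_h,U'_1,\dots,U'_h$ such that, for all $a$ and $b$, some pair $p_{ab}\in P$ joins $U_a$ to $U'_b$ and has $x\in R_{p_{ab}}$.

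*Step 3: the contradiction.* Write $S_i$ and $R_i$ for the sets belonging to $p_{ii}$. Suppose that $R_i$ meets at least $k+2$ of the $U_a$ and at least $k+2$ of the $U'_b$. The set $S_i$ meets at most $k$ parts. By $(*)$, there are then $a\ne i$ and $b$ with $U_a\cup U'_b\subseteq R_i$. This is impossible, since $S_i$ separates $p_{ab}$.

By symmetry we may therefore assume that, for at least $h/2$ indices $i$, the set $R_i$ meets at most $k+1$ of the $U_a$. One of these is $U_i$. On these indices, draw an arc from $i$ to $j\neq i$ when $R_i$ meets $U_j$. All outdegrees are at most $k$, so the underlying graph is $(2k+1)$-colorable. It has an independent set of size $2^{k+1}+1$. For $i$ in this set, let $s_i$ be the vertex of $p_{ii}$ in $U_i$. Then $s_j\in R_i$ if and only if $j=i$, and every $R_i$ contains $x$. This contradicts Lemma 5.2. ∎

### 5.2 The Algorithm

We use two known results on first-order (FO) and monadic second-order (MSO) logic.

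**Proposition 5.1 (Colcombet [7]).** *Let $\varphi$ be an MSO formula on labelled binary trees whose free variables range over nodes. One can compute MSO formulas $\psi_1(x),\dots,\psi_q(x)$ and an FO formula that is equivalent to $\varphi$ on all finite trees and uses only the ancestor relation and the unary predicates defined by $\psi_1,\dots,\psi_q$.*

On a given tree, these predicates can be evaluated by tree automata in FPT time.

**Proposition 5.2 (Bonnet et al. [2, 3]).** *Let an $N$-element structure consist of a linear order, unary predicates, and further binary relations none of which has an $m$-grid. Whether it satisfies an FO sentence $\varphi$ can be decided in time $f(m,|\varphi|)N^{O(1)}$, for a computable $f$.*

In the terminology of those papers, such a structure has no large mixed minor and hence has bounded twin-width [3]. Since it is ordered, a contraction sequence can be computed [2], and the model checking algorithm of [3] applies.

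*Proof of Theorem 3.* We first encode $G'$ in $\mathcal T$ in the usual way. Color the vertices with $w+1$ colors so that vertices sharing a bag have different colors. Label each node with the colors in its bag and the edges among them. If the node is the topmost occurrence of a vertex, record also the color of this vertex and whether it belongs to $C$.

The vertex set of $G'$, the set $C$ and adjacency are MSO-definable on this tree. For each $j\le k$, so is the statement that $x$ and $y$ lie in one component of $G'-\{z_1,\dots,z_j\}$. By Proposition 5.1, after adding unary predicates, all of these are FO-definable from the ancestor relation.

Let $L$ relate each node $u$ to the last node $\ell(u)$ of its subtree in preorder. Then $u$ is an ancestor of $v$ exactly when $u\le v\le\ell(u)$. We claim that $L$ has no $3$-grid. An entry in $I_3\times J_1$ would force $I_1\cup I_2$ to precede $J_2\cup J_3$. Entries in $I_1\times J_2$ and $I_2\times J_3$ would then give $u<u'<\ell(u)<\ell(u')$, which is impossible in a tree.

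Now let $P$ be a set of pairs without a $(g(k)+2)$-grid. Proposition 5.2 applies to the structure formed by the preorder, $L$, $P$ and the unary predicates. In this structure, "$\{z_1,\dots,z_j\}$ is a multicut of $P$" is an FO formula whose length depends only on $k$. After marking the vertices of a pair by a further predicate, we can thus test in FPT time whether that pair is redundant.

Start with $P=\emptyset$ and insert the pairs of $T'$ one by one. After each insertion, remove redundant pairs one at a time until $P$ is irredundant. By Lemma 5.1, $P$ has no $g(k)$-grid before an insertion. An insertion adds only two entries to the relation, so a $(g(k)+2)$-grid never appears, and every test takes FPT time. The final set $P$ has the same multicuts of size at most $k$ as $T'$.

It remains to evaluate one more FO sentence. It says that some $|V(H)|$ vertices of $C$ induce a copy of $H$, form a multicut of $P$, and cease to be a multicut when any one of them is dropped. By Theorem 2, it holds exactly when some minimal multicut of $(G,T)$ induces a copy of $H$.

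If $\mathcal G$ is hereditary, every solution of $\mathcal G$-Multicut contains one that is a minimal multicut. So it suffices to try all $H\in\mathcal G$ with at most $k$ vertices. ∎

## 6 Conclusion

We determined the exact bound $2^{k+1}$ for multicut covering sparsification, and gave a treewidth reduction of optimal order that does not depend on the number of terminal pairs. As a consequence, $\mathcal G$-Multicut is FPT for every decidable hereditary class. We end with three questions.

1. The function $f$ in Theorem 3 comes from model checking and is very large. Can it be replaced by $2^{k^{O(1)}}$?
2. Can the set $C$ of Theorem 2 be computed in linear time for every fixed $k$?
3. Does Stable $s$-$t$ Separator admit a $2^{O(k)}n^{O(1)}$ time algorithm, as asked in [14]? By Section 3.3, an induced subgraph that keeps all small minimal separators may need degeneracy exponential in $k$, so the degeneracy bound in this approach cannot be made polynomial.
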